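\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=2cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\FB}{\mathrm{FB}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dual Lukacs regressions of real orders in free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<U<1$ and $V>0$ be free, and let $X=V^{1/2}UV^{1/2}$, $Y=V-X$. Constancy of the conditional moments of $Y$ given $X$ of orders $r$ and $s$ is known to characterize the free binomial and free Poisson distributions for three pairs of integers $r,s$. We prove this characterization for all distinct real orders with $|s|\le1\le|r|\le2$, and also for $s=\pm1$, $2\le rs\le3$. For arbitrary distinct real orders we prove that there are no other solutions near the free binomial--free Poisson ones. Both results rest on a closed formula for the conditional Stieltjes transform of $Y$.
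\end{abstract}
\maketitle

\section{Introduction}

This paper concerns characterizations of distributions by regressions of free random variables. Their classical source is the theorem of Lukacs \cite{Luk}, which singles out the gamma law by independence of $X/(X+Y)$ and $X+Y$. In the dual scheme one starts from independent $U$, $V$ and asks that two conditional moments of $V(1-U)$ given $UV$ be constant. For certain pairs of orders this forces $U$ to be beta and $V$ to be gamma, see \cite{BW} and, for an extension, \cite{CH}.

In free probability the beta and gamma laws are replaced by the free binomial and free Poisson laws. We refer to \cite{BB,Sz15} for the direct Lukacs theorem and to \cite{EHH} for a recent multivariate version of the Lukacs property. In the dual scheme $U$ and $V$ are free,
\begin{equation}\label{XY}
X=V^{1/2}UV^{1/2},\qquad Y=V^{1/2}(1-U)V^{1/2},
\end{equation}
and one assumes that $\E_X Y^r$ and $\E_X Y^s$ are scalars. Szpojankowski and Weso\l owski \cite{SW14} solved the case $\{r,s\}=\{1,2\}$. The cases $\{1,-1\}$ and $\{-1,-2\}$ are due to Szpojankowski \cite{Sz14}. They were proved again in \cite{SW19} by means of subordination, in the spirit of \cite{EFS}, and of Boolean cumulants. To our knowledge no other pair of orders has been treated. In these three cases the regressions reduce to algebraic equations which can be solved explicitly. A non-integer order gives instead a nonlinear integral equation, and already the pair $\{1,3\}$ gives equations with extra formal solutions.

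Our main result, Theorem \ref{main}, extends the characterization, in the setting of the theorems of \cite{SW19}, to all distinct real orders such that
\[
|s|\le1\le|r|\le2,\qquad\text{or}\qquad s=\pm1\ \text{ and }\ 2\le rs\le3 .
\]
Order zero stands for $\log Y$. This set has non-empty interior. It contains the three known pairs and the new integer pairs $\{1,3\}$, $\{1,-2\}$, $\{-1,2\}$, $\{-1,-3\}$. One would like to have the characterization for all $r\ne s$. We do not prove this. What we prove for all $r\neq s$ is its local version, Theorem \ref{local}.

The main tool is a formula for the trace of the product of the resolvents of $X$ and $Y$, which encodes the conditional moments of all orders at once. We derive it from Voiculescu's liberation derivation \cite{Voi}. Traces of this kind were computed for other models in the study of eigenvector overlaps \cite{BBP}, and the related overlap measures were used in \cite{FNS} to find conditional expectations. Rather than solve the regression equations, we compare an unknown solution with a free binomial--free Poisson one and count the sign changes of the difference.

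Section 2 fixes the notation. The formula for two resolvents is proved in Section 3. Section 4 contains the characterization, and Section 5 the local result for arbitrary orders.

\section{Notation and background}

Throughout, $(\mathcal A,\varphi)$ is a tracial $W^*$-probability space and $\E_Z$ is the conditional expectation onto the von Neumann algebra generated by $Z$. The variables $U,V\in\mathcal A$ are free, with $0<U<1$ and $V>0$. By this we mean that $U$, $1-U$ and $V$ are positive and invertible in $\mathcal A$. With $X,Y$ as in \eqref{XY} we put
\[
m_X=\varphi(X),\qquad m_Y=\varphi(Y),\qquad \alpha=\varphi\big(U(1-U)^{-1}\big),\qquad J=[-1,\alpha].
\]
Let $f_p(y)=y^p/p$ for $p\neq0$ and $f_0(y)=\log y$. We say that \emph{the regression of order $p$ is constant} if $\E_Xf_p(Y)$ is a scalar. Divided differences are denoted by $F[a,b]=(F(a)-F(b))/(a-b)$.

\subsection{$S$-transform and subordination}
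For $Z>0$ let $M_Z(\zeta)=\varphi(\zeta Z(1-\zeta Z)^{-1})$. The function $S_Z(z)=\frac{1+z}{z}M_Z^{-1}(z)$, defined near $0$, determines the law of $Z$. We use the identity $S_X=S_US_V$ (see \cite{NS}) and Biane's subordination theorem \cite{Bia}: for large $|x|$ there is a number $v$, tending to $\infty$ with $x$, such that
\begin{equation}\label{sub}
\E_V\,X(x-X)^{-1}=V(v-V)^{-1}.
\end{equation}

\subsection{Free Poisson and free binomial distributions}
The free Poisson law $\MP(\kappa,\lambda)$, with jump size $\kappa$ and rate $\lambda$, and the free binomial law $\FB(\lambda_1,\lambda_2)$ have the $S$-transforms
\[
\frac1{\kappa(\lambda+z)}\qquad\text{and}\qquad 1+\frac{\lambda_2}{\lambda_1+z},
\]
respectively. We call $(U,V)$ a \emph{Lukacs pair} if $U\sim\FB(\lambda_1,\lambda_2)$ and $V\sim\MP(\kappa,\lambda_1+\lambda_2)$. Our invertibility assumption then means that $\lambda_1,\lambda_2>1$. For a Lukacs pair, $X\sim\MP(\kappa,\lambda_1)$ and $Y\sim\MP(\kappa,\lambda_2)$ are free \cite[Th.~3.2]{SW14}, so the regressions of all orders are constant.

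\subsection{Moments of real orders}
Let $D$ be real analytic on $(0,\infty)$ and meromorphic at $0$ and $\infty$. The integrals of $w^pD(w)$ over $(0,1)$ and $(1,\infty)$ extend meromorphically in $p$, with at most simple poles at integers. Using these extensions put
\[
\Lambda_p(D)=\frac{\sin\pi p}{\pi p}\Big(\int_0^1+\int_1^\infty\Big)w^pD(w)\,dw .
\]
This is analytic in $p\ne0$. At $p=0$ we use it only for integrable $D$, and then $\Lambda_0(D)=\int_0^\infty D$. The following properties are immediate.

\begin{enumerate}
\item[(P1)] For $p\neq 0$, $\Lambda_p$ annihilates Laurent polynomials.
\item[(P2)] If $D$ is analytic on $[0,\infty]$ and $D=O(w^{-2})$, then $\Lambda_{-1}(D)=D(0)$ and $\Lambda_1(D)=\lim_{w\to\infty}w^2D(w)$. If such a $D$ is analytic jointly in $w$ and a parameter, then $\Lambda_p(D)$ is analytic in the parameter and $\Lambda_p$ commutes with differentiation.
\item[(P3)] If $D(w)=\int(w+y)^{-1}m(dy)$ for a real measure $m$ with compact support in $(0,\infty)$, then $\Lambda_p(D)=-\int f_p\,dm$. For $p=0$ we assume here that $m$ has total mass zero.
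\item[(P4)] Say that $D\ge0$ has \emph{type} $(k,l)$ if $D\asymp w^{-1-k}$ at $0$ and $D\asymp w^{-1-l}$ at $\infty$. Let $k<l$. For $k<p<l$, $\Lambda_p(D)$ is a positive multiple of $\frac{\sin\pi p}{\pi p}$. At a non-zero endpoint $p\in\{k,l\}$ a pole cancels the zero of the sine, so $\Lambda_p(D)\neq0$, with the same sign as at nearby points of $(k,l)$.
\end{enumerate}

\begin{lemma}\label{sign}
Let $H\geq0$ have type $(-1,1)$ and let $H_\infty=\lim_{w\to\infty} w^2H(w)$. Then $\Lambda_p(H)>0$ for $|p|\le1$. The same holds for $1\le p\le2$ if $w^2H\le H_\infty\frac{w}{w+C}$, and for $-2\le p\le-1$ if $H\le H(0)\frac{C}{w+C}$, for some $C>0$.
\end{lemma}

\begin{proof}
Apply (P4) and (P1) to $H$, to $H_\infty w^{-2}-H$, which has type $(1,2)$, and to $H(0)-H$, which has type $(-2,-1)$.
\end{proof}

\section{Calculation of the conditional Stieltjes transform}

No regression is assumed to be constant in this section. We begin with the identity on which the paper is based.

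\begin{proposition}\label{loop}
Let $R=(x-X)^{-1}$ and $R'=(y-Y)^{-1}$, where $|x|$ and $|y|$ are large. Then
\begin{equation}\label{loopeq}
\varphi(YRR')\,\varphi\big(X(R+R')\big)=\varphi(XRR')\,\varphi\big(Y(R+R')\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\partial$ be the derivation on non-commutative polynomials in $U,V$ given by $\partial U=U\otimes1-1\otimes U$ and $\partial V=0$. Then $(\varphi\otimes\varphi)\partial=0$, cf.\ \cite{Voi}. Indeed, $\partial P(U)=P(U)\otimes1-1\otimes P(U)$ for every polynomial $P$. So $\partial$ maps an alternating product of centered elements to a sum of tensors $\pm W_1\otimes W_2$ in which $W_1$ or $W_2$ is again such a product. These products, together with $1$, span all polynomials.

Put
\[
T=V^{1/2}RV^{1/2}=\sum_{n\ge0}\frac{V(UV)^n}{x^{n+1}},\qquad T'=V^{1/2}R'V^{1/2}=\sum_{n\ge0}\frac{V((1-U)V)^n}{y^{n+1}}.
\]
Coefficientwise $\partial T=T(\partial U)T$ and $\partial T'=-T'(\partial U)T'$. Therefore
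\[
\partial(TT')=TU\otimes TT'-T\otimes UTT'-TT'U\otimes T'+TT'\otimes UT'.
\]
Applying $\varphi\otimes\varphi$ we get $\varphi(TT')\varphi(U(T+T'))=\varphi(UTT')\varphi(T+T')$, that is,
\[
\varphi(VRVR')\,\varphi\big(X(R+R')\big)=\varphi(XRVR')\,\varphi\big(V(R+R')\big).
\]
Substituting $RVR'=(x+y)RR'-R-R'$ and then $V=X+Y$ gives \eqref{loopeq}.
\end{proof}

It is convenient to use the value $z$ of the moment transform as the variable. Define $u=u(z)$ and $v=v(z)$ by $z=\varphi(U(u-U)^{-1})=\varphi(V(v-V)^{-1})$, and put
\[
K(z)=zv=\frac{1+z}{S_V(z)},\qquad \tau(z)=-\varphi\big((1-U)(u-U)^{-1}\big)=z-zS_U(z).
\]
As $v$ runs from $0$ to $-\infty$, $z$ runs through $[-1,0]$. As $u$ runs from $0$ through $\infty$ to $1$, $z$ runs through $J$. Both maps are analytic diffeomorphisms. Thus $K$ is analytic on $[-1,0]$ and $\tau$ is analytic on $J$. We have $K(-1)=0$, $\tau(0)=0$, $\tau(\alpha)=-1$, and $\tau'<0$ on $J$ by \eqref{rho} below. For $w\ge0$ let
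\[
L(w)=\varphi\big((w+Y)^{-1}\big),\qquad t=t(w)=wL(w)-1,\qquad \sigma=\sigma(w)=\varphi\big(X(w+Y)^{-1}\big).
\]
Then $t$ increases from $-1$ to $0$ and $\sigma$ decreases from $\alpha$ to $0$.

Let $z=\varphi(XR)$ with $|x|$ large. By \eqref{sub}, $x\varphi(VR)=vz=K(z)$. By $S_X=S_US_V$, $K(z)/x=zS_U(z)$. Hence
\begin{equation}\label{xside}
\varphi(YR)=-\tau(z),\qquad K(z)=x\,(z-\tau(z)).
\end{equation}
The same argument with $1-U$ in place of $U$ and $-w$ in place of $x$ gives
\begin{equation}\label{yside}
t=\tau(\sigma),\qquad K(t)=w(\sigma-t)
\end{equation}
for large $w$, and so, by analyticity, for all $w\ge0$.

Fix a small $\varepsilon\in(0,\alpha)$. For $z\in[-1,\varepsilon]$ the equation $z=\varphi(X(x-X)^{-1})$ defines $x=x(z)$, with $x(-1)=0$ and $x(0)=\infty$. The element $D_z=z^{-1}X(x-X)^{-1}$ is positive, has trace one and is analytic in $z$. In particular $D_{-1}=1$ and $D_0=X/m_X$. Put
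\[
L_z(w)=\varphi\big(D_z(w+Y)^{-1}\big),\qquad B(z)=zx(z),\qquad A(z)=-\tau(z)B(z).
\]
Thus $L_z$ is the Stieltjes transform of a probability measure on the spectrum of $Y$, and $wL_z(w)\le1$. The functions $A,B$ are analytic on $[-1,\varepsilon]$ and $B(0)=m_X$. The function $B$ is positive except for a simple zero at $-1$. By \eqref{xside}, $A+zB=zK$.

\begin{proposition}\label{formula}
For $z\in[-1,\varepsilon]$ and $w\geq 0$ we have $L_z(w)=\cL(z,A(z),B(z);w)$, where
\begin{equation}\label{cL}
\cL(z,A,B;w)=\frac{(z-t)(z-\sigma)}{wz(z-\sigma)+A+tB}.
\end{equation}
\end{proposition}

\begin{proof}
Take $y=-w$ in Proposition \ref{loop}. Then $\varphi(X(R+R'))=z-\sigma$, $\varphi(Y(R+R'))=t-\tau(z)$ and $\varphi(XRR')=-zL_z(w)$. Moreover $y\varphi(XRR')-x\varphi(YRR')=z-t$. Multiply the last identity by $z-\sigma$ and use \eqref{loopeq}. This proves the formula for large $|x|$ and $w$, and the general case follows by analyticity.
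\end{proof}

Here and below removable singularities in $w$ are understood to be removed. Let $\rho_z(w)=-\tau[z,\sigma]$. By \eqref{yside}, for arbitrary numbers $A$ and $B$,
\begin{align}
\cL(z,A,B;w)&=\frac{\sigma-z}{B-z(w+K[z,t])}&&\text{if }A+zB=zK(z),\label{Vform}\\
\cL(z,A,B;w)&=\frac{z-t}{zw+B\rho_z(w)}&&\text{if }A+\tau(z)B=0.\label{Uform}
\end{align}

\begin{lemma}\label{ineq}
Let $w\ge0$.
\begin{enumerate}
\item[(a)] $K(t)\le\varphi(V)(1+t)$, and $K[z,t]\ge K[z,-1]=K(z)/(1+z)$ for $z\in(-1,0)$.
\item[(b)] For $z\in(0,\alpha]$ we have $0<\rho_z(0)\le\rho_z(w)\le\rho_z(\infty)=-\tau(z)/z$ and
\[
\rho_z(w)\ge\rho_z(\infty)\,w|t|/m_Y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Chebyshev's inequality: with respect to any positive weight, two functions which are monotone in the same direction are positively correlated.

(a) Let $g=(V-v(z))^{-1}$ and $g'=(V-v(t))^{-1}$. The resolvent identity gives
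\[
K[z,t]=\frac{\varphi(V^2gg')}{\varphi(Vgg')},\qquad \frac{K(z)}{1+z}=\frac{\varphi(Vg)}{\varphi(g)}.
\]
The first claim follows since $g'$ is a decreasing function of $V$. The second follows since $Vg'$ is non-decreasing; use the weight $g$.

(b) Now let $g=(u-U)^{-1}$ and $g'=(u'-U)^{-1}$, where $u=u(z)$ and $u'=u(\sigma)$. Then
\begin{equation}\label{rho}
-\tau[z,\sigma]=\frac{\varphi((1-U)gg')}{\varphi(Ugg')}.
\end{equation}
This formula holds for any two points of $J$; in the present case $u,u'\ge1$. The function $g'$ is increasing, $(1-U)/U$ is decreasing, and $(1-U)g'$ is non-increasing. The weights $Ug$ and $Ug(1-U)^{-1}$ give, respectively, $\rho_z(w)\le\rho_z(\infty)$ and $\rho_z(w)\ge\rho_z(0)$.

Next, $(u'-1)g'\le1$ and, with the weight $1-U$,
\[
\varphi((1-U)gg')\,\varphi(1-U)\ge\varphi((1-U)g)\,\varphi((1-U)g')=|\tau(z)|\,|t|.
\]
Hence $\rho_z(w)/\rho_z(\infty)\ge(u'-1)|t|/\varphi(1-U)$. Finally, $1+t=(u'-1)(\sigma-t)$, so \eqref{yside} and (a) yield $w\le(u'-1)\varphi(V)$.
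\end{proof}

The next lemma is the last step in the proofs of both theorems.

\begin{lemma}\label{end}
Suppose that $A=bz(1+z)$ and $B=(1+z)(h+\kappa z)$ near $z=0$, with constants $b,h,\kappa$. Then either $U$ and $V$ are both scalars, or $\kappa>0$, $U\sim\FB(h/\kappa,b/\kappa)$ and $V\sim\MP(\kappa,(b+h)/\kappa)$.
\end{lemma}

\begin{proof}
From $A+zB=zK$ and $A=-\tau B$ we get $1/S_V=b+h+\kappa z$ and $S_U=1+b/(h+\kappa z)$. In particular $\kappa=\operatorname{Var}(V)/\varphi(V)\ge0$. If $\kappa=0$, both $S$-transforms are constant.
\end{proof}

\section{Dual Lukacs regressions of real orders}

\begin{theorem}\label{main}
Let $0<U<1$ and $V>0$ be free and not both scalars. Let $r\ne s$ satisfy one of the conditions
\begin{enumerate}
\item[(i)] $|s|<1<|r|\le2$,
\item[(ii)] $s=1$ and $-2\le r\le3$,
\item[(iii)] $s=-1$ and $-3\le r\le2$.
\end{enumerate}
If the regressions of orders $r$ and $s$ are constant, then $(U,V)$ is a Lukacs pair. More precisely, with $b=\varphi(Y)$ and $c=\varphi(Y^{-1})$, we have $bc>1$ and
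\[
V\sim\MP\Big(\frac{bc-1}{c},\frac{bc+\alpha}{bc-1}\Big),\qquad U\sim\FB\Big(\frac{\alpha}{bc-1},\frac{bc}{bc-1}\Big).
\]
\end{theorem}

Up to interchanging $r$ and $s$, conditions (i)--(iii) describe the set of orders given in the Introduction. The hypotheses of the theorem are in force throughout this section. By (P3), $\Lambda_p(L_z-L)=-\varphi((D_z-1)f_p(Y))$. Therefore
\begin{equation}\label{reg}
\Lambda_r(L_z-L)=\Lambda_s(L_z-L)=0
\end{equation}
for $z\in[-1,\varepsilon]$. We first extend these equations to all of $J$.

\begin{lemma}\label{cont}
The function $B$ extends analytically to $J$ and is positive on $(-1,\alpha]$. With $A=-\tau B$ and $L_z=\cL(z,A(z),B(z);\cdot)$, the equations \eqref{reg} hold on $J$.
\end{lemma}

\begin{proof}
For $z\in(0,\alpha]$ and $B>0$ let $\cL$ be the right-hand side of \eqref{Uform}. The difference $\cL-L$ is $O(w^{-2})$ and is jointly analytic in $z$, $B$ and $w\in[0,\infty]$. The function $-\partial\cL/\partial B$ is positive and of type $(-1,1)$. Since $|s|\le1$, it follows that $\Lambda_s(\cL-L)$ has a negative derivative in $B$.

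As $B\downarrow0$ we have $\cL\uparrow(1+|t|/z)/w>L$, and as $B\uparrow\infty$ we have $\cL\downarrow0$. For $|s|<1$, monotone convergence shows that $\Lambda_s(\cL-L)$ takes both signs. For $s=\pm1$ this is clear from
\begin{equation}\label{pm1}
\Lambda_1(\cL-L)=\frac{(1+z)m_Y-B\rho_z(\infty)}{z},\qquad \Lambda_{-1}(\cL-L)=\frac{1+z}{B\rho_z(0)}-L(0).
\end{equation}
So there is a unique zero $B(z)$, and it is analytic in $z$. On $(0,\varepsilon]$ it is the original function $B$. The equation of order $r$ extends by analyticity.
\end{proof}

Define $\mu=\mu(z)$ and $\gamma=\gamma(z)$ by
\begin{equation}\label{mugamma}
A=z(1+z)\mu,\qquad B=(1+z)\big(z\mu+(\alpha-z)\gamma\big).
\end{equation}
Thus $\mu=-\tau B/(z(1+z))$ and $\gamma=(1+\tau)B/((1+z)(\alpha-z))$. Both functions are analytic and positive on $J$. We have $\mu(0)=m_Y$, and $L_z(0)=1/\gamma(z)$, so that $\gamma(-1)=1/L(0)$. By Lemma \ref{end}, the theorem will follow once we show that $\mu$ and $\gamma$ are constant.

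\subsection{Comparison with constant coefficients}
Choose $z_0\in(0,\varepsilon)$ and put $\mu_0=\mu(z_0)$, $\gamma_0=\gamma(z_0)$. We take $z_0$ so small that
\begin{equation}\label{small}
(1+\varepsilon)\mu_0\ge m_Y.
\end{equation}
Later we shall exclude finitely many values of $z_0$. Let $A_0,B_0$ be the quadratic polynomials given by \eqref{mugamma} with $\mu_0,\gamma_0$ in place of $\mu,\gamma$, and let
\[
Q(z)=wz(z-\sigma)+A_0(z)+tB_0(z),\qquad q=(z-t)(z-\sigma),\qquad L^0_z(w)=q/Q(z).
\]
Note that $L^0_{-1}=L$. With $\Delta\mu=\mu-\mu_0$ and $\Delta\gamma=\gamma-\gamma_0$, formula \eqref{cL} gives
\begin{equation}\label{diff}
L^0_z-L_z=\frac{L^0_zL_z}{q}\,(1+z)\big(z(1+t)\Delta\mu+t(\alpha-z)\Delta\gamma\big).
\end{equation}

Let $\theta(z)=z$ for $z<0$ and $\theta(z)=\tau(z)$ for $z>0$. Define
\begin{equation}\label{E}
E(z)=\frac{A-A_0+\theta(B-B_0)}{z}=(1+z)\Big((1+\theta)\Delta\mu+\frac{\theta}{z}(\alpha-z)\Delta\gamma\Big).
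\end{equation}
This function extends analytically to each of the intervals $[-1,0]$ and $[0,\alpha]$, and $E(-1)=E(\alpha)=0$. Equivalently,
\begin{equation}\label{E2}
zE=zK-A_0-zB_0\quad(z<0),\qquad zE=-A_0-\tau B_0\quad(z>0).
\end{equation}
So at a zero of $E$ the transform $L^0_z$ has the form \eqref{Vform} if $z<0$, and the form \eqref{Uform} if $z>0$.

\begin{lemma}\label{mono}
Let $z\in(-1,\alpha]\setminus\{0\}$ and $E(z)=0$. Then
\[
L^0_z-L_z=\beta_zH_z,\qquad \beta_z=B(z)-B_0(z),
\]
where $\Lambda_p(H_z)>0$ for all $p\in[-2,2]$. If $z\ge\varepsilon$, then also $wL_z^0(w)\le1$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{sign}. For $z<0$, \eqref{Vform} gives
\[
H_z=\frac{L_z}{B_0+|z|(w+K[z,t])}.
\]
By Lemma \ref{ineq}(a) and \eqref{E2},
\begin{equation}\label{pos}
B_0+|z|K[z,t]\ge B_0+\frac{|z|K(z)}{1+z}=\frac{B_0-A_0}{1+z}=\gamma_0(\alpha-z)>0,
\end{equation}
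with equality in the first step at $w=0$. Since $wL_z\le1$ and $L_z\le L_z(0)$, both bounds of Lemma \ref{sign} hold.

For $z>0$ we have $B_0>0$, and \eqref{Uform} gives
\[
H_z=\frac{\rho_zL_z}{zw+B_0\rho_z}=\frac{\rho_zL^0_z}{zw+B\rho_z}.
\]
By Lemma \ref{ineq}(b), $H_z\le L_z/B_0\le(1+z)/(B_0(zw+B\rho_z(0)))$, with equalities at $w=0$. This is the second bound of Lemma \ref{sign}. As $\rho_z\le\rho_z(\infty)$, the first bound holds as soon as $wL_z\le1$ or $wL^0_z\le1$. The former is true for $z\le\varepsilon$. For $z\ge\varepsilon$, \eqref{small} gives $B_0\rho_z(\infty)=A_0/z=(1+z)\mu_0\ge m_Y$. Hence $B_0\rho_z(w)\ge w|t|$ by Lemma \ref{ineq}(b), and this says that $wL^0_z\le1$.
\end{proof}

Call a non-zero real rational function $\omega$ \emph{admissible} if
\begin{itemize}
\item $\omega=O(z^{-2})$ at infinity and $\omega E\le0$ on $J$;
\item all finite zeros and poles of $\omega$ lie in $J$, and those different from $-1,0,\alpha$ are simple and are zeros of $E$.
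\end{itemize}
For such $\omega$ put
\begin{equation}\label{N}
N(w)=\sum_{z\text{ pole of }\omega}\Res_z\,\omega(z)\big(L^0_z(w)-L(w)\big).
\end{equation}
Apart from finitely many $w$, at which it extends analytically, $N$ is a fixed linear combination of the functions $L^0_z-L$ and of their $z$-derivatives at $-1,0,\alpha$.

\begin{lemma}\label{res}
If $\omega$ is admissible and $E\not\equiv0$, then $N\ge0$ and $N\not\equiv0$. Moreover, as $w\to0$ and as $w\to\infty$,
\begin{equation}\label{asym}
N(w)\asymp(1+w)^{-2}\big(|\omega E|(t)+|\omega E|(\sigma)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $w>0$. The quadratic polynomial $Q$ has leading coefficient $\ell=w+\mu_0(1+t)-\gamma_0t>0$, and
\[
Q(-1)=w(1+\sigma),\qquad Q(0)=\alpha\gamma_0t,\qquad Q(\alpha)=\alpha\big(w(\alpha-\sigma)+(1+\alpha)\mu_0(1+t)\big).
\]
These values are positive, negative and positive. So $Q$ has roots $\zeta_-\in(-1,0)$ and $\zeta_+\in(0,\alpha)$. By \eqref{yside} and \eqref{E2}, $Q(t)=-tE(t)$ and $Q(\sigma)=-\sigma E(\sigma)$. It follows that the residues of $z\mapsto L^0_z(w)$ at $\zeta_\pm$ are
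\[
c_-=\frac{|t|\,(\sigma-\zeta_-)\,E(t)}{\ell^2(\zeta_+-t)(\zeta_+-\zeta_-)},\qquad
c_+=\frac{\sigma\,(\zeta_+-t)\,E(\sigma)}{\ell^2(\sigma-\zeta_-)(\zeta_+-\zeta_-)}.
\]
They have the signs of $E(t)$ and $E(\sigma)$.

Let $z\in(-1,0)$ be a zero of $E$. By \eqref{Vform} and \eqref{pos}, $Q(z)$ is a positive multiple of $t-z$. So $z-t$ and $z-\zeta_-$ have the same sign. Similarly, at a zero $z\in(0,\alpha)$ of $E$ we have $Q(z)=(z-\sigma)(zw+B_0\rho_z)$, so $z-\sigma$ and $z-\zeta_+$ have the same sign. Thus no zero or pole of $\omega$ separates $t$ from $\zeta_-$, or $\sigma$ from $\zeta_+$.

The residues of $\omega(z)(L^0_z-L)$ add up to zero. Hence, for all but finitely many $w$,
\[
N(w)=-\omega(\zeta_-)c_--\omega(\zeta_+)c_+,
\]
and both terms are non-negative. They do not both vanish identically, since $t$ and $\sigma$ sweep out $(-1,0)$ and $(0,\alpha)$.

As $w\to\infty$ we have $wQ(\xi/w)\to\xi^2+(\mu_0-m_X)\xi-\alpha\gamma_0m_Y$, so $|t|,\sigma,|\zeta_\pm|\asymp1/w$. As $w\to0$ we have $Q\to-\gamma_0(1+z)(\alpha-z)$ and $Q(-1),Q(\alpha)\asymp w$. So $1+t$, $1+\zeta_-$, $\alpha-\sigma$ and $\alpha-\zeta_+$ are all $\asymp w$. This gives \eqref{asym}.
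\end{proof}

\subsection{Proof of Theorem \ref{main} in case (i)}
By \eqref{E2} and $\tau=-A/B$, for $z>0$,
\[
E=(1+z)^2(\alpha-z)(\mu\gamma_0-\mu_0\gamma)/B.
\]
If $\gamma/\mu$ is constant, then $E=0$ on $(0,\alpha]$. Otherwise we choose $z_0$ with $(\gamma/\mu)'(z_0)\neq0$, so that $E$ changes sign at $z_0$. If $E\equiv0$ on $J$, then \eqref{E2} holds near $0$ with $E=0$ by analyticity. This gives $A=A_0$ and $B=B_0$, and we are done. So assume that $E\not\equiv0$.

There is a function $e:J\to\{\pm1\}$ with $eE\ge0$ whose jumps form a finite set $Z\subset(-1,\alpha)$ such that $z_0\in Z$ and $E=0$ on $Z\setminus\{0\}$. If $e\omega\le0$ on $J$ and $\omega$ has a simple pole at $z\in Z\cup\{\alpha\}$, then the residue of $\omega$ there has the sign $e(z-)$. Call $z$ \emph{positive}, \emph{neutral} or \emph{negative} according to the sign of $e(z-)\beta_z$. The point $z_0$ is neutral.

If moreover $\omega$ is admissible and has only simple poles, then \eqref{reg} and Lemma \ref{mono} give
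\begin{equation}\label{sum}
\Lambda_p(N)=\sum_{z\ne-1}(\Res_z\omega)\,\beta_z\,\Lambda_p(H_z),\qquad p\in\{r,s\}.
\end{equation}
A pole at $0$ will occur only when $r<0$, and is discussed below.

\smallskip
\emph{The case $1<r\le2$.} Let $\Pi_+,\Pi_0,\Pi_-$ be the monic polynomials whose roots are the positive, neutral and negative points of $Z\setminus\{0\}$. Let $n_+,n_0,n_-$ be their degrees, so that $n_0\ge1$. Let $i=1$ if $0\in Z$ and $i=0$ otherwise. Let $j=1$ if $\alpha$ is positive and $j=0$ otherwise. Put
\[
\omega_s=\pm\frac{z^i\,\Pi_+}{(1+z)(\alpha-z)^{1-j}\,\Pi_0\Pi_-},\qquad
\omega_r=\pm\frac{z^{2-i}\,\Pi_-}{(1+z)(\alpha-z)^{j}\,\Pi_0\Pi_+}.
\]
In $(-1,\alpha)$ both functions change sign exactly at $Z$. We choose the signs so that $e\omega_s\le0$ and $e\omega_r\le0$. The degree of a rational function being that of the numerator minus that of the denominator, we have
\begin{equation}\label{deg}
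\deg\omega_s+\deg\omega_r=-1-2n_0\le-3.
\end{equation}

Suppose that $\deg\omega_s\le-2$. Then $\omega_s$ is admissible and has no positive pole, so $\Lambda_s(N)\le0$ by \eqref{sum}. But $N\ge0$ is non-zero, bounded and $O(w^{-2})$, so $\Lambda_s(N)>0$ by (P4). This is a contradiction.

Therefore $\deg\omega_s=i+j+n_+-n_--n_0-2\ge-1$. This implies $n_++j\ge1$ and, by \eqref{deg}, $\deg\omega_r\le-2$. So $\omega_r$ is admissible, has no negative pole and has at least one positive pole. Hence the function $N$ built from $\omega_r$ satisfies $\Lambda_r(N)>0$. On the other hand $\omega_r(0)=0$, so $N$ is bounded and $O(w^{-3})$ by \eqref{asym}. Now (P4) gives $\Lambda_r(N)\le0$, again a contradiction.

\smallskip
\emph{The case $-2\le r<-1$.} Here we classify the point $0$ too, if it belongs to $Z$. We have
\[
L^0_0-L_0=\beta_0H_0,\qquad \beta_0=B(0)-B_0(0)=\alpha\Delta\gamma(0),\qquad H_0=\frac{\sigma}{B(0)B_0(0)},
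\]
and $\Lambda_r(H_0)>0$ by (P3). By \eqref{E}, $E(0-)-E(0+)=(1-\tau'(0))\beta_0$ with $\tau'(0)<0$. So if $e$ jumps at $0$, then $e(0-)\beta_0\ge0$. In other words, $0$ is never negative.

Define $\Pi_\pm,\Pi_0$ as before, but using all points of $Z$, and put
\[
\omega_s=\pm\frac{\Pi_+}{(1+z)\Pi_0\Pi_-},\qquad\omega_r=\pm\frac{\Pi_-}{\Pi_0\Pi_+},
\]
with $e\omega_s\le0$ and $e\omega_r\le0$. Again \eqref{deg} holds. If $\omega_s$ has a pole at $0$, then $\beta_0=0$ and the corresponding term of \eqref{sum} is absent. So $\deg\omega_s\le-2$ is impossible for the same reason as before.

Consequently $n_+\ge1$ and $\omega_r$ is admissible, which gives $\Lambda_r(N)>0$. But $\omega_r$ is finite at $-1$ and $\alpha$, where $E$ vanishes. By \eqref{asym}, $N=O(w)$ at $0$ and $N=O(1/w)$ at $\infty$. So $\Lambda_r(N)\le0$ by (P4), a contradiction. \qed

\subsection{Proof of Theorem \ref{main} in cases (ii) and (iii)}
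By \eqref{pm1}, $\mu\equiv m_Y$ if $s=1$ and $\gamma\equiv1/L(0)$ if $s=-1$. Let $\psi$ be the other one of the functions $\mu,\gamma$, and suppose that it is not constant. Choose $z_0$ so that $\psi(z_0)$ is not a critical value of $\psi$ and differs from $\psi(-1),\psi(0),\psi(\alpha)$. Let $P$ be a real polynomial whose roots are the zeros of $\psi-\psi(z_0)$ in $J$, all simple, and such that $(\psi-\psi(z_0))/P>0$ on $J$. Then $\deg P\ge1$. Put
\[
\omega=s\,\frac{z^{a_0}(1+z)^{a_1}(\alpha-z)^{a_2}}{P(z)},
\]
with the exponents taken from the following table.
\[
\begin{array}{c|c|c|c|c|c}
\text{row}&s&r&(a_0,a_1,a_2)&\text{type of }N&\Lambda_r(N)\\ \hline
1&1&[-1,2]&(1,-1,-1)&(-1,2)&\ne0\\
2&1&[-2,-1)&(-1,0,0)&(-2,0)&<0\\
3&1&(2,3]&(3,-2,-2)&(0,4)&\ge0\\
4&-1&[-2,1]&(0,-1,0)&(-2,1)&\ne0\\
5&-1&(1,2]&(2,-2,-1)&(-1,3)&\le0\\
6&-1&[-3,-2)&(-2,0,1)&(-3,-1)&>0
\end{array}
\]
By \eqref{E}, $E=(1+z)(\alpha-z)(\theta/z)\Delta\gamma$ if $s=1$, and $E=(1+z)(1+\theta)\Delta\mu$ if $s=-1$. Since $\theta/z$ has the sign of $-z$ and $a_0+a_1+a_2=-1$, the function $\omega$ is admissible. The last two columns follow from \eqref{asym} and (P4), as $r\neq s$.

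We now compute $\Lambda_r(N)$ from \eqref{N}. Write $L^0_z-L=(L_z-L)+(L^0_z-L_z)$. The first summand contributes nothing, by \eqref{reg} and its derivatives in $z$. The second vanishes at the roots of $P$. Hence $\Lambda_r(N)=\Lambda_r(N_1)$, where
\[
N_1=\sum_{z\in\{-1,0,\alpha\}}\Res_z\,\omega(z)(L^0_z-L_z).
\]
By \eqref{diff} all poles in this sum are simple. In each row we obtain a contradiction with the last column.

\emph{Rows 1 and 4.} There are no poles, so $N_1=0$.

\emph{Row 2.} Here $N_1$ is a positive multiple of $\sigma$, and $\Lambda_r(\sigma)>0$ by (P3).

\emph{Row 3.} Here $N_1$ is a combination, with positive coefficients, of the functions $H=|t|L^0_zL_z/q$ at $z=-1$ and $z=\alpha$. We claim that at both points $H\le|t|/(zw)^2$. At $z=-1$ this is clear from $H=|t|(1+t)/(w^2(1+\sigma))$. At $z=\alpha$ we have $L_\alpha=L^0_\alpha\le1/w$ by \eqref{diff} and Lemma \ref{mono}, and $H=|t|L_\alpha/Q(\alpha)$. Moreover $Q(\alpha)\ge\alpha^2w$, because
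\[
w\sigma\le K(t)\le\varphi(V)(1+t)\le(1+\alpha)m_Y(1+t).
\]
The last step uses $\varphi((1-U)^{-1})\varphi(1-U)\ge1$. This proves the claim.

Now $H\sim m_Yz^{-2}w^{-3}$ at infinity, and $m_Y/w-|t|=\varphi(Y^2(w+Y)^{-1})/w$. So $m_Yz^{-2}w^{-3}-H$ is non-negative and of type $(2,3)$. By (P1) and (P4), $\Lambda_r(H)<0$, and thus $\Lambda_r(N_1)<0$.

\emph{Row 5.} Here $N_1$ is a combination, with positive coefficients, of the functions $(1+t)L^0_zL_z/q$ at $z=-1$ and $z=\alpha$. The first is $L^2/(1+\sigma)$, which satisfies the first bound of Lemma \ref{sign}. The second is $H_\alpha$, by \eqref{diff}. So $\Lambda_r(N_1)>0$ by Lemmas \ref{sign} and \ref{mono}.

\emph{Row 6.} Here $N_1$ is a positive multiple of $H=w\sigma L/|t|$. Chebyshev's inequality for $Y^{-1}$ and $Y(w+Y)^{-1}$ gives $L\le L(0)|t|$. Hence
\[
\alpha L(0)w-H\ge L(0)\,w\,(\alpha-\sigma),
\]
and the left-hand side has type $(-3,-2)$. By (P1) and (P4), $\Lambda_r(N_1)<0$.

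Thus $\mu$ and $\gamma$ are constant, and the proof is complete. \qed

\section{Local uniqueness for arbitrary orders}

For a local statement no restriction on the orders is needed.

\begin{theorem}\label{local}
Let $r\ne s$ be real numbers and let $(U_*,V_*)$ be a Lukacs pair with $\lambda_1,\lambda_2>1$. There is $\epsilon>0$ with the following property. Suppose that $U,V$ are free and that their quantile functions are uniformly within $\epsilon$ of those of $U_*,V_*$. If the regressions of orders $r$ and $s$ are constant, then $(U,V)$ is a Lukacs pair.
\end{theorem}

We shall show that $A$ and $B$ extend to entire functions of quadratic growth. By scaling we assume that $\kappa=1$. We mark the objects attached to $(U_*,V_*)$ by an asterisk, and regard $t,\sigma,L$ as functions of the complex variable $y=-w$.

Let $I$ be the spectrum of $Y_*$ and let $R=\sqrt{\lambda_2}$. The function $t_*$ maps $\hat\C\setminus I$ conformally onto the disc $|t|<R$, with inverse $y=1+\lambda_2+t+\lambda_2/t$. Furthermore
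\begin{gather*}
L_*=-\frac{t_*}{t_*+\lambda_2},\qquad\sigma_*=\lambda_1L_*,\qquad \tau_*(z)=-\frac{\lambda_2z}{z+\lambda_1},\\
A_*=\lambda_2z(1+z),\qquad B_*=(1+z)(\lambda_1+z).
\end{gather*}
Since $X_*$ and $Y_*$ are free, $\cL_*(z,A_*(z),B_*(z);\cdot)=L_*$ for all $z$.

Fix $R_0<R$ so close to $R$ that the ellipse $\Gamma=\{|t_*|=R_0\}$ lies in the right half-plane. For $h$ analytic on and inside $\Gamma$ and $|\xi|<1/R_0$ put
\[
\hat h(\xi)=\frac1{2\pi i}\oint_\Gamma\frac{h\,t_*}{1-\xi t_*}\,dy,\qquad 
F_h(\xi)=\hat h[\xi,\xi_0]=\frac1{2\pi i}\oint_\Gamma\frac{h\,t_*^2}{(1-\xi_0t_*)(1-\xi t_*)}\,dy,
\]
where $\xi_0=-1/\lambda_2$. We write $F_p$ for $F_{f_p}$. The following lemma is a variant of the Sturm--Hurwitz theorem on the zeros of trigonometric series.

\begin{lemma}\label{SH}
On the closed disc $|\xi|\le1/R$ the functions $F_r$ and $F_s$ have no zeros. If $\xi_1,\xi_2$ belong to this disc and are both real or lie in opposite open half-planes, then $(F_s/F_r)[\xi_1,\xi_2]\ne0$.
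\end{lemma}

\begin{proof}
Let $h$ be real, with at most $k$ zeros in $I$. All zeros are counted with multiplicity. The function $h(y(t))(\lambda_2/t-t)$ is odd under $t\mapsto\lambda_2/t$, so it equals $\sum_{n\ge1}c_n(t^{-n}-(t/\lambda_2)^n)$ with real $c_n$. Changing the variable to $t$ gives $\xi\hat h(\xi)=\sum_{n\geq1} c_n\xi^n$. Hence, for $\xi=e^{i\vartheta}/R$,
\[
\im\big(\xi\hat h(\xi)\big)=R\,h(1+\lambda_2+2R\cos\vartheta)\sin\vartheta.
\]
The right-hand side has at most $2k+2$ zeros in a period.

Suppose that $\xi\hat h$ has $n$ zeros in the open disc and $n'$ zeros on the circle, at angles $\vartheta_j$. On the circle it is the product of $\prod_j\sin\frac{\vartheta-\vartheta_j}2$ and a non-vanishing function whose argument increases by $(2n+n')\pi$ in a period. So its imaginary part has at least $2n+2n'$ zeros. Therefore $\hat h$ has at most $k$ zeros in the closed disc.

Adding a real constant to $h$ does not change $F_h$, and we can use it to arrange that $\hat h(\xi_0)=0$. Thus, if $h$ takes each real value at most $k$ times on $I$, then $F_h$ has at most $k-1$ zeros in the closed disc. By Rolle's theorem we may take $k=1$ for $h=f_p$, and $k=2$ for $h=f_s-\beta f_r$ with real $\beta$. So $F_r$ and $F_s$ do not vanish, and $F_s/F_r$ takes each real value at most once. Being symmetric under conjugation, it is real only for real $\xi$. Its imaginary part therefore has opposite signs in the two half-discs, and the lemma follows.
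\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Realize the variables through their quantile functions in the free product $L^\infty(0,1)*L^\infty(0,1)$. Then $\|U-U_*\|$ and $\|V-V_*\|$ are at most $\epsilon$. As $\epsilon\to0$, the functions $t,\sigma,L$ converge to $t_*,\sigma_*,L_*$ locally uniformly on $\hat\C\setminus I$. The maps $t_*$ and $\sigma_*$ are univalent. So \eqref{yside} extends $K$ and $\tau$ analytically to neighbourhoods of any given compact subsets of the discs $\{|z|<R\}$ and $\{|\tau_*(z)|<R\}$, respectively, and there $K\to K_*$ and $\tau\to\tau_*$.

By Proposition \ref{formula}, for $z$ near $0$ the pair $(A,B)=(A(z),B(z))$ solves
\begin{equation}\label{Phi}
\Phi_p(z,A,B):=\oint_\Gamma f_p(y)\big(\cL(z,A,B;-y)-L\big)\,dy=0,\qquad p\in\{r,s\}.
\end{equation}
Put $\xi_1=1/z$ and $\xi_2=1/\tau_*(z)=-(1+\lambda_1\xi_1)/\lambda_2$. These numbers are both real or lie in opposite half-planes. By Lemma \ref{SH} and compactness we can fix $R_0<R_1<R_2<R$ such that $F_r$ and $F_s$ have no zeros in $|\xi|\le1/R_1$, and
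\[
(F_s/F_r)[\xi_1,\xi_2]\ne0\qquad\text{whenever }|\xi_1|,|\xi_2|\le1/R_1 .
\]
Consider the following subsets of $\hat\C$:
\[
D_1=\{|z|<R_2\},\quad D_2=\{|\tau_*(z)|<R_2\},\quad O_1=\{|z|>R_1\},\quad O_2=\{|\tau_*(z)|>R_1\}.
\]
The sets $D_1,D_2$ are bounded discs containing $0$. For small $\epsilon$ we have $t(\Gamma)\subset D_1\setminus\overline{O_1}$ and $\sigma(\Gamma)\subset D_2\setminus\overline{O_2}$. We continue $(A,B)$ in three steps, keeping it uniformly close to $(A_*,B_*)$.

\emph{Step 1: the convex set $D_1\cap D_2$.} The function $(z-\tau_*)/z=(z+\lambda_1+\lambda_2)/(z+\lambda_1)$ has no zeros in the closure of this set. So the formulas $B=zK/(z-\tau)$ and $A=-\tau B$ continue $A,B$ analytically to a neighbourhood of the closure, and there $(A,B)\to(A_*,B_*)$. Let $y\in\Gamma$, so that $t\ne\sigma$. By \eqref{Vform} and \eqref{Uform}, the denominator in \eqref{cL} vanishes at $z=t$ and at $z=\sigma$ whenever these points lie in the neighbourhood. Hence $1/\cL$ is analytic in $z$, and by the maximum principle it tends uniformly to $1/L_*\neq0$. Thus the equations \eqref{Phi} extend analytically to $D_1\cap D_2$.

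\emph{Step 2: the discs $D_1$ and $D_2$.} On $\overline{D_1\cap O_2}$ put $A=zK-zB$, so that $\cL$ is given by \eqref{Vform}, and regard $\Phi_s=0$ as an equation for $B$. For the limiting pair, at $B=B_*$,
\[
\frac{\partial\cL}{\partial B}=\frac{L_*^2}{z-\sigma_*}=\frac1{\lambda_2^2z}\cdot\frac{t_*^2}{(1-\xi_0t_*)(1-\xi_2t_*)}.
\]
So $\partial\Phi_s/\partial B$ is a non-zero multiple of $F_s(\xi_2)$. By the implicit function theorem and compactness, for small $\epsilon$ there is a unique solution in a fixed neighbourhood of $B_*(z)$. It is analytic in $z$ and tends uniformly to $B_*$. By uniqueness it agrees with the function of Step 1 on the overlap. Thus $A,B$ are analytic on $D_1$, and both equations \eqref{Phi} hold there by analytic continuation.

On $\overline{D_2\cap O_1}$ we argue in the same way with $A=-\tau B$ and \eqref{Uform}. This time
\[
\frac{\partial\cL}{\partial B}=\frac{L_*^2\,\tau_*[z,\sigma_*]}{z-t_*}=-\frac1{\lambda_2z(z+\lambda_1)}\cdot\frac{t_*^2}{(1-\xi_0t_*)(1-\xi_1t_*)},
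\]
and $F_s(\xi_1)\ne0$. So $A,B$ are analytic on $D_1\cup D_2$ and satisfy \eqref{Phi} there.

\emph{Step 3: the set $O_1\cap O_2$, which contains $\infty$.} Use both equations \eqref{Phi}, with the unknowns $A/z^2$ and $B/z^2$. For the limiting pair the derivatives of $\cL$ in these unknowns are
\[
-\frac{t_*^{\,j}}{\lambda_2^2(1-\xi_0t_*)(1-\xi_1t_*)(1-\xi_2t_*)},\qquad j=2,3.
\]
So the Jacobian of $(\Phi_r,\Phi_s)$ is a non-zero constant times
\[
F_r(\xi_1)F_s[\xi_1,\xi_2]-F_s(\xi_1)F_r[\xi_1,\xi_2]=F_r(\xi_1)F_r(\xi_2)\,(F_s/F_r)[\xi_1,\xi_2].
\]
This does not vanish on $\overline{O_1\cap O_2}$. As before we obtain a unique solution close to the limiting one. It is analytic, also at $\infty$, and agrees with the previous one on the overlap.

The sets $D_1$, $D_2$ and $O_1\cap O_2$ cover $\hat\C$. Hence $A$ and $B$ are polynomials of degree at most two. On $[-1,0]$ they coincide with the functions of Section 3, so $A(0)=A(-1)=B(-1)=0$. For small $\epsilon$ the variable $V$ is not a scalar, and Lemma \ref{end} completes the proof.
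\end{proof}

\begin{remark}
The proof of Theorem \ref{main}(i) uses in an essential way that $\sin(\pi p)/p$ is positive for $|p|<1$ and negative for $1<|p|<2$. It does not apply, for example, to the pairs $\{\frac12,-\frac12\}$ and $\{1,4\}$. For such orders Theorem \ref{local} excludes other solutions near the Lukacs pairs. Whether there are solutions far from them remains open.
\end{remark}

\end{document}
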